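\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem*{Que}{Question}

\def\IN{\mathbb N}\def\IC{\mathbb C}\def\IE{\mathbb E}
\def\B{\mathcal B}\def\K{\mathcal K}\def\G{\mathcal G}
\def\cC{\mathcal C}\def\cT{\mathcal T}\def\cP{\mathcal P}\def\cS{\mathcal S}
\def\fF{\mathfrak F}
\def\ox{\otimes}\def\wt{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Generalized ghosts and the classification of ideals in uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

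\begin{document}

\begin{abstract}
We classify the closed two-sided ideals of the uniform Roe algebra $C^*_u(X)$ of an arbitrary metric space $X$ with bounded geometry. Every bounded map $v$ from $X$ to a Hilbert space defines an ideal $\G_v$ of \emph{generalized ghosts}, the compact ideal and the ghost ideal being two special cases. We prove that on any separable subalgebra every nonzero ideal agrees with some $\G_v$, and that inclusions among the ideals $\G_v$ correspond exactly to a geometric weak containment of the maps. The whole ideal lattice is then described by Poincar\'e inequalities for Hilbert space valued maps. We also show that a twisted form of the $\varepsilon$-rank used by Guo, Qian and Wang is a complete obstruction to ideal inclusion, whereas the $\varepsilon$-ranks of compressions to subsets are not. The main step is to prove that every ideal is invariant under all Schur multipliers. As an application, if $X$ coarsely embeds into Hilbert space, then every ideal has the same $K$-theory as the largest geometric ideal that it contains.
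\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a discrete metric space with bounded geometry. The norm closure of the finite propagation operators on $\ell^2(X)$ is the uniform Roe algebra $C^*_u(X)$. This algebra remembers $X$ up to coarse equivalence \cite{BBFKVW}, so one expects its basic invariants to be expressible in terms of $X$. This paper concerns its lattice of ideals. Throughout, ideals are closed and two-sided, and $\langle S\rangle$ is the ideal generated by $S$.

For spaces with Yu's Property A \cite{Yu}, the lattice was determined by X.~Chen and Q.~Wang \cite{CW04,CW05}: the ideals are precisely the geometric ideals $I(U)$, where $U$ runs over the invariant open subsets of the Stone--\v{C}ech compactification $\beta X$. This description fails for every other space, since J.~Roe and R.~Willett \cite{RW} proved that the ghost ideal $\G$ equals the compact ideal $\K$ only under Property A. For general $X$, Q.~Wang and J.~Zhang \cite{WZ} placed each ideal $J$ between a geometric ideal $I(U(J))$ and a ghostly ideal $\wt I(U(J))$. They asked for a description of the ideals in between, and whether these all have the form $I(V)\cap\wt I(U)$ \cite[Question 8.1]{WZ}.

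Recently, L.~Guo, J.~Qian and Q.~Wang \cite{GQW} showed that they do not. Their tool is the \emph{ultrarank}, which records how the number of singular values above a threshold grows along a coarse disjoint union. Domination of ultraranks is necessary for $T\in\langle S\rangle$, but they showed that it is not sufficient, and they suggested refining it by compressing to subspaces of $X$ \cite[Remark 4.2]{GQW}. They also classified the ideals for those asymptotic expanders whose ghost ideal is generated by the averaging projection. This leaves the general problem.

\begin{Que}
Let $X$ be any metric space with bounded geometry. How can all ideals of $C^*_u(X)$ be described in terms of $X$? Is there a rank invariant which decides whether $T\in\langle S\rangle$?
\end{Que}

We answer both parts by replacing subsets of $X$ with maps from $X$ to Hilbert space. A \emph{field} is a bounded map $v\colon X\to H$ into a complex Hilbert space. For $T\in C^*_u(X)$, define
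$$T^v\colon\ell^2(X)\to\ell^2(X)\ox H,\qquad T^v\delta_x=T\delta_x\ox v(x).$$
We call $T$ a \emph{$v$-ghost} if $(Tb)^v$ is compact for all $b\in C^*_u(X)$. The $v$-ghosts form an ideal $\G_v$. The constant field $1$ gives $\K$, and the field $x\mapsto\delta_x$ gives $\G$.

A field is \emph{subordinate} to $v$ if it has the form
\begin{equation}\label{eq:sub}
x\longmapsto\sum_{y\in B(x,R)}v(y)\ox u(x,y)
\end{equation}
for some $R\geq0$ and some bounded Hilbert space valued function $u$. We say that $w$ is \emph{weakly contained} in $v$, written $w\prec v$, if for all $R,\varepsilon>0$ there is a field $w'$ subordinate to $v$ such that
$$\big|\langle w(x),w(y)\rangle-\langle w'(x),w'(y)\rangle\big|\le\varepsilon$$
for all but finitely many pairs $(x,y)$ with $d(x,y)\le R$.

\begin{Thm}[Theorems \ref{thm:existence} and \ref{thm:comparison}]\label{thm:A}
Let $X$ be a metric space with bounded geometry.
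\begin{itemize}
\item[(1)] For every nonzero ideal $J$ of $C^*_u(X)$ and every norm-separable subset $\cS\subseteq C^*_u(X)$, there is a field $v$ such that $J\cap\cS=\G_v\cap\cS$.
\item[(2)] For any fields $v$ and $w$, one has $\G_v\subseteq\G_w$ if and only if $w\prec v$.
\end{itemize}
\end{Thm}

For $v(x)=\delta_x$ and $w=1$, part (2) is the Roe--Willett theorem. To describe an ideal on the whole non-separable algebra one has to pass to filters, just as one passes from $X$ to $\beta X$ under Property A. A \emph{Poincar\'e class} is a class of fields which is closed under subordination and is defined by countably many finite range quadratic inequalities at infinity (Definition \ref{def:poincare}).

\begin{Thm}[Theorem \ref{thm:classification}]\label{thm:B}
Let $X$ be a metric space with bounded geometry. The nonzero principal ideals of $C^*_u(X)$ are in order-reversing bijection with the Poincar\'e classes, via $\langle S\rangle\mapsto\{v\mid S\in\G_v\}$. The map
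$$\fF\longmapsto\bigcup_{Z\in\fF}\ \bigcap_{v\in Z}\G_v$$
is a lattice isomorphism from the $\sigma$-filters of Poincar\'e classes onto the nonzero ideals of $C^*_u(X)$.
\end{Thm}

These theorems convert questions about ideals into questions about inner products of vectors placed at nearby points of $X$. Listing the Poincar\'e classes of a particular space is a geometric problem which may still be hard.

We next turn to ranks. Let $r_\varepsilon$ denote the number of singular values greater than $\varepsilon$. A \emph{translation} is a bijection $t\colon X\to X$ with $|t|:=\sup_xd(t(x),x)<\infty$.

\begin{Thm}[Theorems \ref{thm:rank} and \ref{thm:chiral}]\label{thm:C}
\leavevmode
\begin{itemize}
\item[(1)] Let $X$ have bounded geometry and let $S,T\in C^*_u(X)$. Then $T\in\langle S\rangle$ if and only if for every $\varepsilon>0$ there are $\delta,R,N>0$ such that
$$r_\varepsilon(T^v)\le N\max_{|t|\le R}r_\delta(S^{v\circ t})$$
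for all finitely supported fields $v$ with $\|v\|_\infty\le1$.
\item[(2)] There are a coarse disjoint union $X$ of finite graphs of bounded degree and ghosts $S,T\in C^*_u(X)$ such that $T\notin\langle S\rangle$, although $r_\varepsilon(\chi_AT\chi_B)=r_\varepsilon(\chi_AS\chi_B)$ for all finite $A,B\subseteq X$ and all $\varepsilon>0$.
\end{itemize}
\end{Thm}

Since $T^v=T\chi_B$ for $v=\chi_B$, the local ranks proposed in \cite{GQW} are the scalar case of the invariant in (1). Part (2) shows that this case is not enough.

The key to Theorem \ref{thm:A}(1), Theorem \ref{thm:B} and Theorem \ref{thm:C}(1) is the following fact.

\begin{Thm}[Theorem \ref{thm:schur}]\label{thm:D}
Let $X$ have bounded geometry. Every ideal of $C^*_u(X)$ is invariant under every bounded Schur multiplier.
\end{Thm}

A positive Schur multiplier has the form $T\mapsto\sum_i\bar f_iTf_i$ with $f_i\in\ell^\infty(X)$. In general the sum converges only in the strong topology, in which every nonzero ideal is dense. We replace it by finite sums, using a dimension reduction whose target dimension depends only on the accuracy and on the size of balls. Theorem \ref{thm:D} also has a consequence in $K$-theory.

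\begin{Thm}[Theorem \ref{thm:K}]\label{thm:E}
If $X$ has bounded geometry and coarsely embeds into Hilbert space, then the inclusion $I(U(J))\to J$ induces an isomorphism in $K$-theory for every ideal $J$ of $C^*_u(X)$.
\end{Thm}

This was proved in \cite{WZ} for $J=\wt I(U)$, following work of M.~Finn-Sell on the ghost ideal \cite{FS}. See \cite{WFZ,GLW} for ghostly ideals of Roe algebras.

The closest precursor of the ideals $\G_v$ is due to K.~Li, J.~Zhang and J.~Zhu \cite{LZZ}. They characterize coarse embeddability by the equality $J_0(X)=\K$, where $J_0(X)$ is, in our notation, the intersection of the $\G_v$ over all unit fields whose inner products decay uniformly with the distance. For groups, the relation between $C^*$-completions and ideals of positive definite functions goes back to \cite{BG,KLQ}. In that setting invariance under multipliers is an extra hypothesis on an ideal. Our duality arguments are in the spirit of \cite{Tes,RW}, and further sources of ideas are indicated where they are used.

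The paper has five further sections. Section \ref{sec:pre} fixes notation and introduces the ideals $\G_v$. Section \ref{sec:schur} proves Theorem \ref{thm:D}, and Section \ref{sec:rank} proves Theorem \ref{thm:C}. The classification is carried out in Section \ref{sec:class}, and Section \ref{sec:K} treats $K$-theory.

\section{Preliminaries and generalized ghost ideals}\label{sec:pre}

In this section, we set up notation and record the elementary properties of fields.

\subsection{Uniform Roe algebras and their ideals}

From now on $X$ is a metric space with $N_R:=\sup_x\#B(x,R)<\infty$ for every $R$, and $o\in X$ is a base point. We assume that $X$ is infinite, the finite case being trivial. Put $\Delta_R=\{(x,y)\mid d(x,y)\le R\}$. Inner products are linear in the second variable, and $T(x,y)=\langle\delta_x,T\delta_y\rangle$. An operator has propagation at most $R$ if its matrix is supported in $\Delta_R$. By the Schur test, such an operator $b$ satisfies
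\begin{equation}\label{eq:schurtest}
\|b\|\le N_R\sup_{x,y}|b(x,y)|.
\end{equation}
An element of $C^*_u(X)$ is a \emph{ghost} if its matrix vanishes at infinity on $X\times X$. Every nonzero ideal of $C^*_u(X)$ contains $\K$.

A translation $t$ defines a unitary $U_t\in C^*_u(X)$ by $U_t\delta_x=\delta_{t(x)}$. The graph joining distinct points at distance at most $n$ has bounded degree, so its edge set is a finite union of matchings. Hence we can fix finite sets $\cT_1\subseteq\cT_2\subseteq\cdots$ of involutions of $X$ such that the union of the graphs of the elements of $\cT_n$ is $\Delta_n$. Put $\cT=\bigcup_n\cT_n$. Assigning each pair in $\Delta_n$ to one of these graphs, we can write every operator $b$ of propagation at most $n$ as
\begin{equation}\label{eq:decomp}
b=\sum_{t\in\cT_n}U_tf_t,\qquad f_t\in\ell^\infty(X),\quad\|f_t\|\le\|b\|.
\end{equation}

For an ideal $J$, the invariant open set $U(J)\subseteq\beta X$ is determined by $J\cap\ell^\infty(X)=C_0(U(J))$. For an invariant open set $U$, the \emph{ghostly ideal} $\wt I(U)$ consists of those $T\in C^*_u(X)$ such that, for each $\varepsilon>0$, the closure in $\beta X$ of $\{x\mid |T(x,y)|\ge\varepsilon\text{ for some }y\}$ lies in $U$. The \emph{geometric ideal} $I(U)$ is the closure of the set of finite propagation elements of $\wt I(U)$. By \cite[Theorem 4.4]{WZ},
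\begin{equation}\label{eq:sandwich}
I(U(J))\subseteq J\subseteq\wt I(U(J)).
\end{equation}

For a finite rank operator $b$ between Hilbert spaces, $r_\varepsilon(b)$ is also the least rank of an operator within distance $\varepsilon$ of $b$; see \cite[Lemma 2.3]{GQW}. In particular, $r_\varepsilon(b)=0$ if and only if $\|b\|\le\varepsilon$. We write $\|\cdot\|_e$ for the essential norm.

\subsection{Fields}

The \emph{kernel} of a field $v\colon X\to H$ is $k_v(x,y)=\langle v(x),v(y)\rangle$. Every bounded positive semidefinite kernel arises in this way, and we identify fields with the same kernel. The entrywise product of matrices is written $k\odot T$. Define $V_v\colon\ell^2(X)\to\ell^2(X)\ox H$ by $V_v\delta_x=\delta_x\ox v(x)$, and for $T\in\B(\ell^2(X))$ put
$$T^v=(T\ox1)V_v,\qquad M_v(T)=V_v^*(T\ox1)V_v=k_v\odot T.$$
The map $M_v$ is positive, has norm $\|v\|_\infty^2$, and preserves both $\K$ and $C^*_u(X)$. If $T$ is compact then so is $T^v$, as one checks on matrix units. For $f\in\ell^\infty(X)$, a translation $t$ and a second field $u$, we have
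\begin{equation}\label{eq:rules}
(T^v)^*T^v=M_v(T^*T),\quad (Tf)^v=T^vf=T^{fv},\quad (TU_t)^v=T^{v\circ t^{-1}}U_t,\quad M_{v\ox u}=M_uM_v.
\end{equation}
Subordination, defined by \eqref{eq:sub}, is transitive. The fields subordinate to $v$ are exactly the sums
\begin{equation}\label{eq:sub2}
\sum_{t\in\cT_n}(v\circ t)\ox u_t,
\end{equation}
where $n\in\IN$ and the $u_t$ are fields with values in a common Hilbert space.

\begin{Def}
The \emph{generalized ghost ideal} of a field $v$ is
$$\G_v=\{T\in C^*_u(X)\mid(Tb)^v\text{ is compact for every }b\in C^*_u(X)\}.$$
\end{Def}

Since $(aTb)^v=(a\ox1)(Tb)^v$, this is an ideal, and it contains $\K$.

\begin{Lem}\label{lem:basic}
For $T\in C^*_u(X)$ and a field $v$, the following are equivalent:
\begin{itemize}
\item[(1)] $T\in\G_v$;
\item[(2)] $(TU_t)^v$ is compact for every $t\in\cT$;
\item[(3)] $T^w$ is compact for every field $w$ subordinate to $v$.
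\end{itemize}
Moreover, if $v=\bigoplus_jv_j$ with $\sum_j\|v_j\|_\infty^2<\infty$, then $\G_v=\bigcap_j\G_{v_j}$.
\end{Lem}

\begin{proof}
The equivalence of (1) and (2) follows from \eqref{eq:decomp} and \eqref{eq:rules}. Condition (2) says that $T^{v\circ t}$ is compact for all $t\in\cT$, so it follows from (3). Conversely, if $T^{v\circ t}$ is compact, then so is $M_{(v\circ t)\ox u}(T^*T)=M_u(M_{v\circ t}(T^*T))$ for every field $u$. Hence $T^{(v\circ t)\ox u}$ is compact. As $T^w$ is additive in $w$, (3) follows from \eqref{eq:sub2}. For the last assertion, note that $M_v=\sum_jM_{v_j}$ is a norm convergent sum of positive maps.
\end{proof}

Clearly $\G_1=\K$. For $v(x)=\delta_x$, the operator $M_v(T^*T)$ is diagonal with entries $\|T\delta_x\|^2$. It is compact exactly when $T$ is a ghost, so $\G_v=\G$.

\section{Invariance of ideals under Schur multipliers}\label{sec:schur}

In this section, we prove Theorem \ref{thm:D}. We need to approximate $k_v$ uniformly on $\Delta_R$ by the kernel of a finite-dimensional field. A random projection, as in the Johnson--Lindenstrauss lemma \cite{JL}, requires a dimension that grows with the number of points. Dimension reduction along the edges of a graph has been studied in \cite{SS,JT} for multiplicative distortion of distances, and there are obstructions in that setting \cite{SS}.

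We only need additive control of inner products, and we give a direct proof without trying to optimize the dimension. It uses a random walk whose steps are orthogonal to the relevant constraints, a device familiar from discrepancy theory \cite{LM}.

\begin{Lem}\label{lem:dimension}
Let $v$ be a field with $\|v\|_\infty\le1$, let $R\ge0$, and let $N\ge1$ be an integer. There is a field $w\colon X\to\IC^N$ such that
$$|k_w(x,y)-k_v(x,y)|\le\frac{2N_R}{N}\qquad\text{for all }(x,y)\in\Delta_R.$$
\end{Lem}

\begin{proof}
Taking $x=y$ shows that an inequality of this form bounds $\|w(x)\|$. By compactness, it therefore suffices to construct $w$ on a finite set $F\subseteq X$, with an arbitrarily small additional error. We may assume that $v(F)\subseteq\IC^q$ for some $q$.

Let $m\ge1$, and let $G_1,\dots,G_m$ be independent $N\times q$ random matrices whose entries are independent and uniform on $\{\pm N^{-1/2}\}$. Then $\|G_j\|^2\le q$, and for each fixed $N\times N$ matrix $b$,
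\begin{equation}\label{eq:mean}
\IE\,G_j^*bG_j=\frac{\Tr(b)}{N}\,1_q.
\end{equation}
Define $w_0,\dots,w_m\colon F\to\IC^N$ as follows. Put $w_0=0$. Given $w_{j-1}$, let $\Pi_{j,x}$ be the orthogonal projection onto
$$\{w_{j-1}(y)\mid y\in F\cap B(x,R)\}^\perp\subseteq\IC^N,$$
and set
$$w_j(x)=w_{j-1}(x)+m^{-1/2}\,\Pi_{j,x}G_jv(x).$$

Fix $x,y\in F$ with $d(x,y)\le R$, possibly equal. The increment at $x$ is orthogonal to $w_{j-1}(y)$, and the increment at $y$ is orthogonal to $w_{j-1}(x)$. Thus both cross terms vanish at every step, and
$$\langle w_m(x),w_m(y)\rangle=\frac1m\sum_{j=1}^mY_j,\qquad Y_j=\langle v(x),G_j^*\Pi_{j,x}\Pi_{j,y}G_jv(y)\rangle.$$
The projections at step $j$ depend only on $G_1,\dots,G_{j-1}$. By \eqref{eq:mean}, the conditional expectation of $Y_j$ given these matrices is
$$Y_j'=\frac{\Tr(\Pi_{j,x}\Pi_{j,y})}{N}\,k_v(x,y).$$
Both projections have corank at most $N_R$, so $N-2N_R\le\Tr(\Pi_{j,x}\Pi_{j,y})\le N$. Hence $|Y_j'-k_v(x,y)|\le2N_R/N$ for every outcome.

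The martingale differences $Y_j-Y_j'$ are orthogonal in $L^2$, and $|Y_j|\le q$. Therefore
$$\IE\,\Big|\frac1m\sum_{j=1}^m(Y_j-Y_j')\Big|^2\le\frac{q^2}{m}.$$
Summing over the pairs $(x,y)$, we find an outcome for which
$$|\langle w_m(x),w_m(y)\rangle-k_v(x,y)|\le\frac{2N_R}{N}+\frac{q\,\#F}{\sqrt m}\qquad\text{for all }(x,y)\in\Delta_R\cap F^2.$$
The last term tends to zero as $m\to\infty$, while $N$ stays fixed.
\end{proof}

By a theorem of Grothendieck \cite[Theorem 5.1]{Pis}, the bounded Schur multipliers of $\B(\ell^2(X))$ are exactly the kernels $\langle v(x),v'(y)\rangle$, where $v$ and $v'$ are fields with values in the same Hilbert space.

\begin{Thm}\label{thm:schur}
Let $J$ be an ideal of $C^*_u(X)$, or more generally a closed $\ell^\infty(X)$-subbimodule. Then $k\odot T\in J$ for all $T\in J$ and all bounded Schur multipliers $k$.
\end{Thm}

\begin{proof}
By polarization and scaling, we may assume that $k=k_v$ with $\|v\|_\infty\le1$. Let $\eta>0$, and choose $b$ of finite propagation $R$ with $\|T-b\|\le\eta$. For $N\ge2N_R$, let $w=(f_1,\dots,f_N)$ be given by Lemma \ref{lem:dimension}. Then $\|w\|_\infty^2\le2$ and
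$$M_w(T)=\sum_{i=1}^N\bar f_iTf_i\in J.$$
By \eqref{eq:schurtest},
$$\|M_v(T)-M_w(T)\|\le3\eta+\|(k_v-k_w)\odot b\|\le3\eta+\frac{2N_R^2}{N}\|b\|.$$
Letting $N\to\infty$ and then $\eta\to0$ gives $M_v(T)\in J$.
\end{proof}

\section{A complete obstruction to ideal inclusion}\label{sec:rank}

In this section, we show that whenever $T\notin\langle S\rangle$, some field witnesses this. We then give an example in which the kernel of the witness cannot be real.

\subsection{Separation by fields}

We start with a cutoff lemma. It is a variant of the classical argument which combines Pietsch factorization with the removal of a small set of coordinates; compare \cite{BT}. Let $F$ be a finite set. A nonempty set $\cC$ of Hermitian $F\times F$ matrices is \emph{stable} if $\sum_jh_j\odot c_j\in\cC$ whenever $c_1,\dots,c_m\in\cC$ and $h_1,\dots,h_m$ are positive semidefinite matrices with $\sum_jh_j(x,x)\le1$ for all $x$.

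\begin{Lem}\label{lem:cutoff}
Let $\cC$ be stable and let $\xi\colon F\to[0,\infty)$. Suppose that $\langle\xi,c\xi\rangle\le s$ for all $c\in\cC$. Then for every $\eta>0$ there is $B\subseteq F$ such that
$$\|\chi_{F\setminus B}\,\xi\|^2\le s/\eta\qquad\text{and}\qquad\chi_Bc\chi_B\le\eta\quad\text{for all }c\in\cC.$$
\end{Lem}

\begin{proof}
Since $0\in\cC$, we have $s\ge0$. By compressing to the support of $\xi$, we may assume that $\xi>0$ on $F$. Let $\mathcal D$ be the compact convex set of functions $g\colon F\to[0,\infty)$ with $\sum_xg(x)\xi(x)^2\le s$, viewed as diagonal matrices. It suffices to find $g\in\mathcal D$ with $c\le g$ for all $c\in\cC$, for then $B=\{x\mid g(x)\le\eta\}$ works. By compactness, we need only treat finitely many matrices $c_1,\dots,c_m\in\cC$.

Let $\rho_1,\dots,\rho_m$ be positive semidefinite with $\sum_j\Tr(\rho_j)=1$. Let $\lambda>0$ be the maximum of $\xi(x)^{-2}\sum_j\rho_j(x,x)$, attained at $x_0$. The matrices
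$$h_j(x,y)=\frac{\rho_j(y,x)}{\lambda\,\xi(x)\xi(y)}$$
are positive semidefinite and satisfy $\sum_jh_j(x,x)\le1$. With $g=s\,\xi(x_0)^{-2}\chi_{\{x_0\}}\in\mathcal D$, stability gives
$$\sum_j\Tr(\rho_jc_j)=\lambda\Big\langle\xi,\Big(\sum_jh_j\odot c_j\Big)\xi\Big\rangle\le\lambda s=\sum_j\Tr(\rho_jg).$$
By the minimax theorem, a single $g\in\mathcal D$ satisfies $\sum_j\Tr(\rho_j(c_j-g))\le0$ for all such tuples $(\rho_j)$. This means that $c_j\le g$ for every $j$.
\end{proof}

A \emph{test field} is a finitely supported field $v$ with $\|v\|_\infty\le1$.

\begin{Pro}\label{pro:key}
Let $S,T\in C^*_u(X)$ and $\varepsilon,\delta>0$. Suppose that every test field $v$ with $\|S^v\|\le\delta$ satisfies $\|T^v\|\le\varepsilon$. Then $\dist(T,\langle S\rangle)\le\varepsilon$.
\end{Pro}

\begin{proof}
Fix $\theta>0$ and put $C=(1+\theta^{-1})\|T\|^2/\delta^2$. Let $F\subseteq X$ be finite and nonempty, and let $\cP_F$ be the compact convex set of positive semidefinite kernels supported on $F^2$ with diagonal at most $1$.

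Let $\varphi$ be a state on $\B(\ell^2(F))$, extended to $\B(\ell^2(X))$ by compression. Then $\varphi(b)=\langle\zeta,(b\ox1)\zeta\rangle$ for a unit vector $\zeta\in\ell^2(F;H)$ and some Hilbert space $H$. Write $\zeta(x)=\xi(x)v(x)$, where $\xi(x)=\|\zeta(x)\|$ and $v$ is a test field supported in $F$. Thus $\varphi(b)=\langle\xi,M_v(b)\xi\rangle$.

The set $\cC=\{h\odot M_v(S^*S)\mid h\in\cP_F\}$ is stable and contains $M_v(S^*S)$. Apply Lemma \ref{lem:cutoff} with
$$s=\max_{h\in\cP_F}\varphi(h\odot S^*S),\qquad\eta=\delta^2.$$
The resulting set $B$ satisfies $\|S^{\chi_Bv}\|^2=\|\chi_BM_v(S^*S)\chi_B\|\le\delta^2$. By hypothesis $\|T^v\chi_B\|\le\varepsilon$, and so
$$\varphi(T^*T)^{1/2}=\|T^v\xi\|\le\varepsilon+\|T\|\,\|\chi_{F\setminus B}\,\xi\|\le\varepsilon+\|T\|\sqrt s/\delta.$$
Consequently, every state $\varphi$ on $\B(\ell^2(F))$ satisfies
$$\varphi(T^*T)\le(1+\theta)\varepsilon^2+C\max_{h\in\cP_F}\varphi(h\odot S^*S).$$
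By the minimax theorem, there is $h_F\in\cP_F$ with
$$\chi_FT^*T\chi_F\le(1+\theta)\varepsilon^2+C\,h_F\odot S^*S.$$

Let $F$ increase to $X$, and let $h$ be a pointwise cluster point of the kernels $h_F$. It is positive semidefinite with diagonal at most $1$. Testing on finitely supported vectors gives
$$T^*T\le(1+\theta)\varepsilon^2+C\,h\odot S^*S.$$
By Theorem \ref{thm:schur}, the last term belongs to $\langle S\rangle$. Passing to the quotient, we obtain $\dist(T,\langle S\rangle)^2\le(1+\theta)\varepsilon^2$. Finally let $\theta\to0$.
\end{proof}

Test fields can be assembled into a single field.

\begin{Pro}\label{pro:single}
Let $S,T\in C^*_u(X)$ with $S\ne0$. There is a field $v$ with $\|v\|_\infty\le1$ such that
$$S\in\G_v\qquad\text{and}\qquad\dist(T,\G_v)=\dist(T,\langle S\rangle).$$
In particular, $\langle S\rangle$ is the intersection of the ideals $\G_v$ which contain $S$.
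\end{Pro}

\begin{proof}
Put $\alpha=\dist(T,\langle S\rangle)$. If $\alpha=0$, take $v=0$. Otherwise we construct test fields $v_1,v_2,\dots$ with disjoint supports. Let $F_n$ be the union of the supports of $v_1,\dots,v_{n-1}$, and set
$$S_n=\Big(\chi_{F_n}+\sum_{t\in\cT_n}U_t^*S^*SU_t\Big)^{1/2}.$$
Since $\K\subseteq\langle S\rangle$, we have $S_n\in\langle S\rangle$, and so $\dist(T,\langle S_n\rangle)\ge\alpha$. By Proposition \ref{pro:key}, there is a test field $u$ with $\|(S_n)^u\|\le1/n$ and $\|T^u\|>\alpha n/(n+1)$. The first inequality implies that $\|u(x)\|\le1/n$ on $F_n$ and that $\|(SU_t)^u\|\le1/n$ for $t\in\cT_n$. Hence $v_n=\chi_{X\setminus F_n}u$ satisfies
$$\|(SU_t)^{v_n}\|\le\frac1n\quad(t\in\cT_n),\qquad\|T^{v_n}\|\ge\frac{\alpha n}{n+1}-\frac{\|T\|}{n}.$$

Let $v=\bigoplus_nv_n$. The supports are disjoint, so $\|v\|_\infty\le1$, and for each $b$ the operator $M_v(b)$ is block diagonal with finite blocks $M_{v_n}(b)$. It follows that $(SU_t)^v$ is compact for all $t\in\cT$ and that $\|T^v\|_e\ge\alpha$. By Lemma \ref{lem:basic}, $S\in\G_v$, whence $\dist(T,\G_v)\le\alpha$. On the other hand, each $T_0\in\G_v$ satisfies $\|T-T_0\|\ge\|(T-T_0)^v\|_e=\|T^v\|_e\ge\alpha$.
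\end{proof}

We can now prove the counterpart in $C^*_u(X)$ of \cite[Theorem 3.1]{GQW}, which concerns sequences of matrices with no restriction on propagation.

\begin{Thm}\label{thm:rank}
For $S,T\in C^*_u(X)$, the following are equivalent:
\begin{itemize}
\item[(1)] $T\in\langle S\rangle$;
\item[(2)] for every $\varepsilon>0$ there are $\delta,R,N>0$ such that all test fields $v$ satisfy
$$r_\varepsilon(T^v)\le N\max_{|t|\le R}r_\delta(S^{v\circ t}).$$
\end{itemize}
\end{Thm}

\begin{proof}
$(1)\Rightarrow(2)$: We count ranks as in \cite{GQW}. By \eqref{eq:decomp}, $T$ is within $\varepsilon/2$ of a sum $\sum_{i=1}^Na_iSU_{t_i}f_i$, where $a_i\in C^*_u(X)$, $f_i\in\ell^\infty(X)$ and $t_i\in\cT_R$ for some integer $R$. By \eqref{eq:rules}, $T^v$ is within $\varepsilon/2$ of
$$\sum_{i=1}^N(a_i\ox1)S^{v\circ t_i}U_{t_i}f_i.$$
Choose $\delta>0$ with $\delta\sum_i\|a_i\|\|f_i\|\le\varepsilon/2$. Replacing each $S^{v\circ t_i}$ by an operator of rank $r_\delta(S^{v\circ t_i})$ within distance $\delta$ of it gives (2).

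$(2)\Rightarrow(1)$: Given $\varepsilon$, take $\delta$ and an integer $R$ as in (2), and put
$$S'=\Big(\sum_{t\in\cT_R}U_t^*S^*SU_t\Big)^{1/2}\in\langle S\rangle.$$
If $|t|\le R$, then \eqref{eq:decomp} applied to $U_{t^{-1}}$ gives
$$\|S^{v\circ t}\|=\|(SU_{t^{-1}})^v\|\le\#\cT_R\,\|(S')^v\|.$$
So whenever $\|(S')^v\|\le\delta/\#\cT_R$, the right-hand side of (2) vanishes, and $\|T^v\|\le\varepsilon$. Proposition \ref{pro:key} yields $\dist(T,\langle S\rangle)\le\varepsilon$. As $\varepsilon$ is arbitrary, (1) follows.
\end{proof}

\subsection{Local ranks do not determine ideals}

Write $\overline S$ for the entrywise complex conjugate of $S$. For finite sets $A$ and $B$, the operators $\chi_AS\chi_B$ and $\chi_A\overline S\chi_B$ have the same singular values. So do $S^v$ and $(\overline S)^v$ for every test field with real kernel. Theorem \ref{thm:C}(2) therefore follows from the next result.

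\begin{Thm}\label{thm:chiral}
There are a coarse disjoint union $X$ of finite connected graphs of bounded degree and a ghost $S\in C^*_u(X)$ such that $\overline S\notin\langle S\rangle$.
\end{Thm}

\begin{proof}
In $\IC^2$, take the unit vectors $z_1=(1,0)$ and $z_a=(\sqrt{1/3},\sqrt{2/3}\,e^{2\pi ia/3})$ for $a=2,3,4$. They satisfy $|\langle z_a,z_b\rangle|^2=1/3$ for $a\ne b$. Let $\kappa$ be their Gram matrix. The matrix $\kappa\odot\overline\kappa$ has nonnegative entries and row sums $2$. The matrix $\kappa\odot\kappa$ is the Gram matrix of the symmetric tensors $z_a\ox z_a$, so it has rank at most $3$. Its trace is $4$ and the trace of its square is $16/3$. By the equality case of the Cauchy--Schwarz inequality, its nonzero eigenvalues all equal $4/3$. Thus
\begin{equation}\label{eq:kappa}
\|\kappa\odot\overline\kappa\|=2,\qquad\|\kappa\odot\kappa\|=4/3.
\end{equation}

Let $(E_n)$ be an expander sequence, with $m_n=\#E_n\to\infty$. Put $\Omega_n=\{1,2,3,4\}^{E_n}$, and let $X_n=\Omega_n\times E_n$ be the lamplighter graph. In it, $(\sigma,i)$ is joined to $(\sigma,j)$ when $i$ and $j$ are adjacent, and to $(\sigma',i)$ when $\sigma'$ differs from $\sigma$ exactly at $i$. Let $X$ be the coarse disjoint union of the $X_n$. We identify $\ell^2(X_n)$ with $(\IC^4)^{\ox E_n}\ox\ell^2(E_n)$, and write $b^{(i)}$ for a $4\times4$ matrix $b$ acting in the $i$-th factor.

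Let $p_n$ be the projection onto the constant functions in $\ell^2(E_n)$. The spectral gap of the Laplacians of the $E_n$ shows that $Q=\bigoplus_n1\ox p_n$ lies in $C^*_u(X)$. The operator $L=\bigoplus_n\sum_i\kappa^{(i)}\ox\chi_{\{i\}}$ has propagation one, and
$$QLQ=\bigoplus_n\Lambda_n\ox p_n,\qquad\text{where }\Lambda_n=\frac1{m_n}\sum_{i\in E_n}\kappa^{(i)}.$$
With $\phi(s)=\max\{s-3/2,0\}$, define
$$S=\phi(QLQ)=\bigoplus_n\phi(\Lambda_n)\ox p_n\in C^*_u(X).$$
Its entries on $X_n$ are $O(1/m_n)$, so it is a ghost. Define a field by $v(\sigma,i)=\bigotimes_{j\in E_n}z_{\sigma(j)}$, using orthogonal Hilbert spaces for different $n$. On $X_n$ we have $M_v(b\ox b')=(K_n\odot b)\ox b'$, where $K_n=\kappa^{\ox E_n}$. We shall show that $\G_v$ contains $S$ but not $\overline S$.

Since $\phi(s)\ge s-3/2$ and $\kappa$ has unit diagonal,
$$K_n\odot\phi(\overline{\Lambda_n})\ge\frac1{m_n}\sum_i(\kappa\odot\overline\kappa)^{(i)}-\frac32.$$
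By \eqref{eq:kappa}, the right-hand side has the eigenvalue $1/2$. So $M_v(\overline S)$ is not compact, and $\overline S\notin\G_v$.

For $\beta\ge1$ we have $\phi(s)\le e^{\beta(s-3/2)}$ and $e^{\beta\Lambda_n}=(e^{\beta\kappa/m_n})^{\ox E_n}$. Using \eqref{eq:kappa} again,
$$\|K_n\odot\phi(\Lambda_n)\|\le e^{-3\beta/2}\,\|\kappa\odot e^{\beta\kappa/m_n}\|^{m_n}\le e^{-3\beta/2}\Big(1+\frac{4\beta}{3m_n}+O_\beta(m_n^{-2})\Big)^{m_n}\longrightarrow e^{-\beta/6}.$$
As $\beta$ is arbitrary, the left-hand side tends to zero. Let $W=\bigoplus_n\phi(\Lambda_n)\ox1\in\B(\ell^2(X))$, so that $S=QW$. Then $M_v(W^2)\le\|W\|M_v(W)$ is compact, and hence $W^v$ is compact.

Split the edges of $\bigsqcup_nE_n$ into finitely many matchings. Each matching gives an involution of $X$ which moves only the second coordinate. Each transposition of $\{1,2,3,4\}$ gives an involution which acts on the entry $\sigma(i)$ of $(\sigma,i)$. The graphs of these involutions cover all edges of the $X_n$. Hence $C^*_u(X)$ is the closed span of $\K$ and the operators $U_gf$, where $g$ is a product of these involutions and $f\in\ell^\infty(X)$. Involutions of the first kind commute with $\Lambda_n\ox1$, and for the second kind the commutator has norm at most $2\|\kappa\|/m_n$. So $W$ commutes with each $U_g$ modulo $\K$. It follows that $(SU_gf)^v$ differs by a compact operator from $(QU_g\ox1)W^vf$, which is compact. Thus $S\in\G_v$.
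\end{proof}

\section{Classification of ideals}\label{sec:class}

In this section, we prove Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Existence and comparison of fields}

\begin{Thm}\label{thm:existence}
Let $J$ be a nonzero ideal of $C^*_u(X)$, and let $\cS\subseteq C^*_u(X)$ be norm-separable. Then $J\cap\cS=\G_v\cap\cS$ for some field $v$.
\end{Thm}

\begin{proof}
We may assume that $0\in\cS$. Choose dense sequences $(S_j)$ in $J\cap\cS$ and $(T_j)$ in $\cS$. Put $S=\chi_{\{o\}}+\sum_jc_jS_j^*S_j$, where the $c_j>0$ are small enough for norm convergence. Then $J\cap\cS\subseteq\langle S\rangle\subseteq J$. Proposition \ref{pro:single} provides fields $v_j$ with $\|v_j\|_\infty\le1$ such that $S\in\G_{v_j}$ and $\dist(T_j,\G_{v_j})\ge\dist(T_j,J)$.

Let $v=\bigoplus_j2^{-j}v_j$. By Lemma \ref{lem:basic}, $\G_v=\bigcap_j\G_{v_j}$, which contains $J\cap\cS$. The inequality $\dist(T,\G_v)\ge\dist(T,J)$ holds for each $T=T_j$, and hence for all $T\in\cS$ by continuity. So $\G_v\cap\cS\subseteq J$.
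\end{proof}

For a self-adjoint operator $a$ on $\ell^2(X)$, let $a_+$ be its positive part, and write $a\le_e0$ if its image in the Calkin algebra is negative semidefinite. Equivalently, for each $\varepsilon>0$ there is a finite set $F$ such that $\langle\xi,a\xi\rangle\le\varepsilon\|\xi\|^2$ for all finitely supported $\xi$ vanishing on $F$.

\begin{Lem}\label{lem:positive}
Let $a\in C^*_u(X)$ be self-adjoint, and let $v$ be a field. Then $a_+\in\G_v$ if and only if $M_w(a)\le_e0$ for every field $w$ subordinate to $v$.
\end{Lem}

\begin{proof}
If $a_+\in\G_v$, then $M_w(a)\le M_w(a_+)$, and the latter is compact by Lemma \ref{lem:basic}.

For the converse, we claim that $M_v(b^*ab)\le_e0$ whenever $b$ has finite propagation, say at most $R$. If not, there are $\varepsilon>0$ and finitely supported unit vectors $\xi_1,\xi_2,\dots$, with supports more than $2R$ apart, such that $\langle\xi_j,M_v(b^*ab)\xi_j\rangle\ge\varepsilon$. The functions $\eta_j(x)=\|\chi_{B(x,R)}\xi_j\|$ have disjoint finite supports, and $\|\eta_j\|^2\le N_R$. Define
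$$w(x)=\sum_{y\in B(x,R)}\frac{b(x,y)\xi_j(y)}{\eta_j(x)}\,v(y)\qquad\text{if }\eta_j(x)>0,$$
and $w(x)=0$ if there is no such $j$. The coefficients are bounded by $\|b\|$, so $w$ is subordinate to $v$. Moreover $V_w\eta_j=(b\ox1)V_v\xi_j$. Hence $\langle\eta_j,M_w(a)\eta_j\rangle\ge\varepsilon$ for all $j$, contradicting $M_w(a)\le_e0$.

By continuity, the claim holds for all $b\in C^*_u(X)$. Take $b=a_+^{1/2}c$ with $c\in C^*_u(X)$. Then the positive operator $M_v(c^*a_+^2c)$ is $\le_e0$, so it is compact. Thus $a_+\in\G_v$.
\end{proof}

\begin{Thm}\label{thm:comparison}
For any fields $v$ and $w$, one has $\G_v\subseteq\G_w$ if and only if $w\prec v$.
\end{Thm}

\begin{proof}
Neither condition changes when $w$ is rescaled, so we assume that $\|w\|_\infty\le1$.

$(\Leftarrow)$: Let $T\in\G_v$ and $\eta>0$. Choose $b$ of propagation at most $R$ with $\|T^*T-b\|\le\eta$. Given $0<\varepsilon\le1$, choose $w'$ subordinate to $v$ with $|k_w-k_{w'}|\le\varepsilon$ on a cofinite subset of $\Delta_R$. After setting $w'$ equal to zero at finitely many points, we have $\|w'\|_\infty^2\le2$. The operator $M_{w'}(T^*T)$ is compact by Lemma \ref{lem:basic}, so \eqref{eq:schurtest} gives
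$$\|M_w(T^*T)\|_e\le3\eta+\varepsilon N_R\|b\|.$$
Letting $\varepsilon\to0$ and then $\eta\to0$, we see that $T^w$ is compact. The same argument applies to $w\circ t$ for each $t\in\cT$, because $w\circ t\prec v$. Hence $T\in\G_w$.

$(\Rightarrow)$: Suppose that the definition of $w\prec v$ fails for some $R$ and $\varepsilon$. We construct an element of $\G_v\setminus\G_w$.

Let $\cC_n$ be the set of kernels of the fields \eqref{eq:sub2} with $\|u_t\|_\infty\le1$ for all $t\in\cT_n$. These sets increase with $n$, and the kernel of each field subordinate to $v$ lies in a positive multiple of some $\cC_n$. The set $\cC_n$ is compact for pointwise convergence, being a continuous image of the compact set of Gram matrices of the families $(u_t(x))_{t,x}$.

Suppose that $k_1,\dots,k_m\in\cC_n$ come from the families $(u_t^1),\dots,(u_t^m)$, and that $e_1,\dots,e_m$ are fields with $\sum_j\|e_j(x)\|^2\le1$. Then $\sum_jk_{e_j}\odot k_j$ comes from the family $\big(\bigoplus_ju_t^j\ox e_j\big)_t$, and so lies in $\cC_n$. In particular, $\cC_n$ is convex, contains $0$, and has a stable restriction to every finite subset of $X$.

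If $F\subseteq X$ is finite, then $\Delta_R\cap(X\setminus F)^2$ is cofinite in $\Delta_R$, so no element of $n^2\cC_n$ is within $\varepsilon$ of $k_w$ on this set. By compactness, the same is true on $\Delta_R\cap Y^2$ for some finite $Y\subseteq X\setminus F$. Inductively, we obtain disjoint finite sets $Y_n$ such that $k_w$ has distance greater than $\varepsilon$ from $n^2\cC_n$ in the supremum norm over $\Delta_R\cap Y_n^2$.

Apply the Hahn--Banach theorem in the real vector space of Hermitian functions on $\Delta_R\cap Y_n^2$. It gives a Hermitian function $c_n$ on this set with $\sum_{x,y}|c_n(x,y)|=1$ and
$$\sum_{x,y}c_n(x,y)k_w(x,y)\ge\varepsilon+n^2\sum_{x,y}c_n(x,y)k(x,y)\qquad(k\in\cC_n).$$
Define
$$\xi_n(x)=\Big(\sum_y|c_n(x,y)|\Big)^{1/2},\qquad b_n(x,y)=\frac{c_n(x,y)}{\xi_n(x)\xi_n(y)},$$
where $b_n$ is zero outside the support of $c_n$. Then $\|\xi_n\|=1$. Since $\sum_y|b_n(x,y)|\xi_n(y)=\xi_n(x)$, the Schur test gives $\|b_n\|\le1$. As $0\in\cC_n$ and $|k_w|\le1$, the separation inequality implies
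$$\langle\xi_n,(k_w\odot b_n)\xi_n\rangle\ge\varepsilon,\qquad\langle\xi_n,(k\odot b_n)\xi_n\rangle\le n^{-2}\quad(k\in\cC_n).$$

Apply Lemma \ref{lem:cutoff} to the stable set $\{k\odot b_n\mid k\in\cC_n\}$, with $s=n^{-2}$ and $\eta=1/n$. We obtain $B_n\subseteq Y_n$ such that $a_n=\chi_{B_n}b_n\chi_{B_n}$ satisfies
\begin{equation}\label{eq:an}
k\odot a_n\le\frac1n\quad(k\in\cC_n),\qquad\langle\xi_n,(k_w\odot a_n)\xi_n\rangle\ge\varepsilon-\frac2{\sqrt n}.
\end{equation}
The self-adjoint contraction $a=\bigoplus_na_n$ has propagation at most $R$. The first inequality in \eqref{eq:an} shows that $M_{w'}(a)\le_e0$ for every $w'$ subordinate to $v$. Hence $a_+\in\G_v$ by Lemma \ref{lem:positive}. The second inequality, together with $M_w(a_+)\ge M_w(a)$, shows that $M_w(a_+)$ is not compact. Hence $a_+\notin\G_w$.
\end{proof}

\subsection{The ideal lattice}

\begin{Def}\label{def:poincare}
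Let $a$ be a bounded Hermitian function on $X\times X$ supported in some $\Delta_R$. A field $v$ \emph{satisfies the inequality $a$ at infinity} if for each $\varepsilon>0$ there is a finite set $F\subseteq X$ such that
$$\sum_{x,y}a(x,y)\big\langle\xi(x)v(x),\xi(y)v(y)\big\rangle\le\varepsilon\sum_x|\xi(x)|^2$$
for all finitely supported $\xi\colon X\to\IC$ vanishing on $F$.

A set $Z$ of fields is a \emph{Poincar\'e class} if it is the solution set of countably many such inequalities, and every field subordinate to a member of $Z$ belongs to $Z$. A \emph{$\sigma$-filter} is a nonempty family of Poincar\'e classes which is closed under countable intersections and under passing to larger Poincar\'e classes. The family of all Poincar\'e classes is allowed.
\end{Def}

For example, if $X$ is a graph and $a$ is a constant $c>0$ minus the Laplacian, the condition is an asymptotic form of the Poincar\'e inequality
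$$c\sum_x\|\zeta(x)\|^2\le\sum_{x\sim y}\|\zeta(x)-\zeta(y)\|^2$$
for the maps $\zeta=\xi v$. In general it says that $M_v(a)\le_e0$. For $S\in C^*_u(X)$, put
$$Z(S)=\{v\mid S\in\G_v\}.$$

\begin{Thm}\label{thm:classification}
\leavevmode
\begin{itemize}
\item[(1)] The map $\langle S\rangle\mapsto Z(S)$ is an anti-isomorphism of ordered sets from the nonzero principal ideals of $C^*_u(X)$ onto the Poincar\'e classes. Its inverse is $Z\mapsto\bigcap_{v\in Z}\G_v$.
\item[(2)] The map $J\mapsto\fF(J)=\{Z(S)\mid S\in J\}$ is a lattice isomorphism from the nonzero ideals of $C^*_u(X)$ onto the $\sigma$-filters. Its inverse is $\fF\mapsto\bigcup_{Z\in\fF}\bigcap_{v\in Z}\G_v$.
\end{itemize}
\end{Thm}

\begin{proof}
(1) By Lemma \ref{lem:basic}(3) and transitivity, $Z(S)$ is closed under subordination. For $t\in\cT$ and $j\ge1$, choose a self-adjoint operator $a_{t,j}$ of finite propagation with
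$$U_t^*S^*SU_t-\tfrac1j\le a_{t,j}\le U_t^*S^*SU_t.$$
Then $M_v(a_{t,j})\le_e0$ for all $j$ if and only if $(SU_t)^v$ is compact. By Lemma \ref{lem:basic}(2), $Z(S)$ is the solution set of the inequalities $a_{t,j}$. So it is a Poincar\'e class.

Conversely, let $Z$ be a Poincar\'e class defined by $a_1,a_2,\dots$. We may scale these so that $\|a_j\|\le1$. Put
$$S=\chi_{\{o\}}+\sum_j2^{-j}(a_j)_+.$$
Ideals are hereditary, so $S\in\G_v$ if and only if $(a_j)_+\in\G_v$ for all $j$. By Lemma \ref{lem:positive}, this holds if and only if all fields subordinate to $v$ lie in $Z$, that is, if and only if $v\in Z$. Hence $Z=Z(S)$.

Finally, Proposition \ref{pro:single} gives $\langle S\rangle=\bigcap_{v\in Z(S)}\G_v$ for $S\ne0$. Both maps clearly reverse inclusions.

(2) For a sequence $(S_j)$ and sufficiently small $c_j>0$, we have $\bigcap_jZ(S_j)=Z(\sum_jc_jS_j^*S_j)$. So $\fF(J)$ is closed under countable intersections. If $S\in J$ and $Z(T)\supseteq Z(S)$, then (1), applied to $S^*S+\chi_{\{o\}}$, gives $T\in J$. Since every Poincar\'e class has the form $Z(T)$, it follows that $\fF(J)$ is a $\sigma$-filter and that $J=\{T\mid Z(T)\in\fF(J)\}$.

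Now let $\fF$ be any $\sigma$-filter, and set
$$J=\{T\mid Z(T)\in\fF\}=\bigcup_{Z\in\fF}\ \bigcap_{v\in Z}\G_v.$$
This is a union of ideals containing $\K$, any countably many of which lie in a common one. Hence $J$ is a nonzero closed ideal, and $\fF(J)=\fF$ by (1). The two maps are therefore mutually inverse, and both preserve inclusions.
\end{proof}

\begin{Rem}\label{rem:examples}
We indicate how earlier results appear in this language.

(1) The class $Z(\chi_B)$ consists of the fields which tend to zero at infinity on every $R$-neighbourhood of $B$. The ideals $J$ with $U(J)=U\neq\emptyset$, which are the subject of \cite[Question 8.1]{WZ}, correspond to the $\sigma$-filters that contain $Z(\chi_B)$ exactly when $\overline B^{\beta X}\subseteq U$.

(2) Property A asks for slowly varying unit vectors $w(x)\in\ell^2(X)$ supported within bounded distance of $x$. Such fields are subordinate to $x\mapsto\delta_x$. Conversely, a field subordinate to $x\mapsto\delta_x$ has a kernel of finite propagation. A finite exceptional set can be removed by passing to $(\cos\theta)w\oplus\sin\theta$, where $\theta$ is finitely supported, slowly varying and equal to $\pi/2$ on that set. So Property A says that $1$ is weakly contained in $x\mapsto\delta_x$, and Theorem \ref{thm:comparison} recovers \cite[Theorem 1.3]{RW}.

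(3) Let $X=\bigsqcup_nX_n$ be an expander with averaging projection $P$. Then $PU_t-P$ is compact for every translation $t$, and the blocks of $M_v(P)$ are positive matrices of uniformly bounded trace. Hence
$$Z(P)=\Big\{v\ \Big|\ \frac1{(\#X_n)^2}\sum_{x,y\in X_n}|\langle v(x),v(y)\rangle|^2\to0\Big\}.$$
If $X_n=E_n\times E_n$, the field $v(a,b)=\delta_b$ lies in $Z(P)$, and $M_v$ fixes the non-compact projection $P_1$ which averages over the first coordinate. This recovers the fact, proved in \cite{GQW}, that $P_1\notin\langle P\rangle$.
\end{Rem}

\section{$K$-theory of ideals for coarsely embeddable spaces}\label{sec:K}

In this section, we prove Theorem \ref{thm:E}. Theorem \ref{thm:schur} allows the Dirac--dual Dirac homotopy to be restricted to an arbitrary ideal. The argument is modelled on the treatment of exotic crossed products in \cite{BEW}.

Assume that $X$ coarsely embeds into Hilbert space. Let $G(X)$ be the coarse groupoid, and write $A=C^*_u(X)=C^*_r(G(X))$. We use three known results.

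\begin{itemize}
\item[(a)] By \cite[Lemma 3.3 and Section 5]{STY}, $G(X)\cong\beta X\rtimes G'$ for a second countable, locally compact, Hausdorff, \'etale groupoid $G'$ with compact unit space $X'$, which acts properly on a continuous field of affine Hilbert spaces. Let $p\colon\beta X\to X'$ be the anchor map. The projection $G(X)\to G'$ is a proper homomorphism, and we write $\gamma_{x,y}$ for the image of $(x,y)\in X\times X$.

\item[(b)] By \cite[Section 9]{Tu}, the unit of $KK_{G'}(C(X'),C(X'))$ is the Kasparov product of classes in $KK_{G'}(C(X'),\mathcal A)$ and $KK_{G'}(\mathcal A,C(X'))$, where $\mathcal A$ is a proper $G'$-algebra. Thus $\mathcal A$ is an equivariant $C_0(Y)$-algebra for a proper $G'$-space $Y$.

\item[(c)] Pullback along $p$ followed by reduced descent \cite{LG} takes an equivariant Kasparov cycle $(E,F)$ over $C(X')$ to a Kasparov $(A,A)$-cycle $(\widehat E,F\ox1)$. Here $\widehat E=E\ox_{C(X')}A$, and the unital left action of $A$ is determined by
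\begin{equation}\label{eq:coefficient}
\langle e\ox1,T(e'\ox1)\rangle=k_{e,e'}\odot T,\qquad k_{e,e'}(x,y)=\big\langle e(p(x)),\gamma_{x,y}\,e'(p(y))\big\rangle.
\end{equation}
The same construction takes homotopies to homotopies.
\end{itemize}

Note that $k_{e,e'}(x,y)=\langle\gamma_{o,x}e(p(x)),\gamma_{o,y}e'(p(y))\rangle$ is a bounded Schur multiplier.

\begin{Thm}\label{thm:K}
Suppose that $X$ coarsely embeds into Hilbert space. Let $J$ be an ideal of $C^*_u(X)$, and put $I=I(U(J))$. Then $K_*(J/I)=0$, and the inclusion induces an isomorphism $K_*(I)\cong K_*(J)$.
\end{Thm}

\begin{proof}
By (b), there is a homotopy $(E_s,F_s)_{s\in[0,1]}$ from the unit cycle $(C(X'),0)$ to a Kasparov product $(E_1,F_1)$ over $\mathcal A$. The module $E_1$ carries a nondegenerate equivariant action of $C_0(Y)$. By (c), we obtain a Kasparov $(A,A[0,1])$-cycle $(\mathcal E,\mathcal F)$ with fibres $\widehat E_s$, where $A[0,1]=C([0,1],A)$.

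Let $L$ be any ideal of $A$, and put
$$\mathcal E_L=\mathcal E\cdot L[0,1]=\{\zeta\in\mathcal E\mid\langle\zeta,\zeta\rangle\in L[0,1]\}.$$
By \eqref{eq:coefficient} and Theorem \ref{thm:schur}, applied at each $s$, all matrix coefficients of an element of $L$ lie in $L[0,1]$. Hence $L\mathcal E\subseteq\mathcal E_L$. It follows that the product, in either order, of an element of $L$ with a compact operator on $\mathcal E$ restricts to a compact operator on $\mathcal E_L$.

Every element of $J$ is a product $T_1T_2$ of two elements of $J$, and
$$[\mathcal F,T_1T_2]=[\mathcal F,T_1]T_2+T_1[\mathcal F,T_2].$$
So $(\mathcal E_J,\mathcal F)$ satisfies the Kasparov conditions for the pair $(J,J[0,1])$. Since $I\mathcal E\subseteq\mathcal E_I$, it induces a Kasparov $(J/I,(J/I)[0,1])$-cycle on $\mathcal E_J/\mathcal E_I$. By the stabilization theorem applied to $\mathcal E$, this module is a direct summand of the standard one. The cycle therefore gives a homotopy of quasi-homomorphisms \cite{Cun}, and its two endpoints induce the same endomorphism of $K_*(J/I)$. This does not require $J/I$ to be separable or $\sigma$-unital.

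At $s=0$, the endomorphism is the identity. We show that at $s=1$ the left action of $J/I$ is zero. Take $e,e'$ in the dense subspace $C_c(Y)E_1$. Because $Y$ is proper, the function on $G'$ which pairs $e$ with the translates of $e'$ has compact support. The map $G(X)\to G'$ is proper, and every compact subset of $G(X)$ meets $X\times X$ inside some $\Delta_R$. Thus $k_{e,e'}$ is bounded and supported in some $\Delta_R$.

If $T\in J$, then $T\in\wt I(U(J))$ by \eqref{eq:sandwich}. So $k_{e,e'}\odot T$ is a finite propagation element of $\wt I(U(J))$, and therefore lies in $I$. By \eqref{eq:coefficient} and density, $J\widehat E_1\subseteq\widehat E_1I$, as required.

The identity map of $K_*(J/I)$ is thus zero. The six-term exact sequence completes the proof.
\end{proof}

\end{document}
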